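# Lorentzian Kac–Moody algebras of invariant growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a generalized Kac–Moody algebra graded by a hyperbolic lattice $S$ of rank $l\ge 3$. Every point $y$ of the hyperbolic space of $S$ defines an exponent of growth $\kappa(y)$ of $\mathfrak g$. We say that $\mathfrak g$ has *invariant growth* if $\kappa$ is a positive constant on a set of positive measure. This holds whenever the root multiplicities obey a Hardy–Ramanujan law in the norm of the root.

Suppose that $S$ is isotropic, that $\mathfrak g$ has restricted arithmetic type, and that its simple roots have bounded norms and subexponential multiplicities. We prove that invariant growth forces $\mathfrak g$ to have a Weyl vector of norm zero, and forces its denominator to be an automorphic form of singular weight on $O(l,2)$.

It follows that for an ordinary Kac–Moody algebra of the arithmetic hyperbolic type with isotropic $S$, the root multiplicities are not a function of the norm, even up to subexponential factors. This applies to all such algebras with $l\ge5$.

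## 0. Introduction

Nikulin [N1] described the Kac–Moody algebras whose quadratic form determines, up to multiples and the kernel, *which* vectors are imaginary roots. We ask when the form also determines the *size* of the root spaces.

The model is the fake monster Lie algebra [B2], whose multiplicities are $p_{24}(1-\alpha^2/2)$. For hyperbolic Kac–Moody algebras, partition functions of the norm were proposed as bounds by Frenkel [F]. His bound fails for $E_{10}$ [KMW] and was recently proved for the Feingold–Frenkel algebra [L]. These results do not decide whether some function of the norm gives at least the correct exponential order.

In the theory of Lorentzian Kac–Moody algebras [GN], the existence of a Weyl vector and the automorphy of the denominator are axioms. We show that, for algebras with tame simple roots, both follow from this weak asymptotic property (Theorem 2.2). Ordinary Kac–Moody algebras are treated in Section 5.

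## 1. Reminder on Borcherds algebras graded by a hyperbolic lattice

The facts of this section can be found in [B1], [K, §11.13], [N2] and [V].

Let $S:M\times M\to\mathbb Z$ be a non-degenerate symmetric bilinear form of signature $(l-1,1)$, $l\ge3$. We write $(x,y)$ for $S(x,y)$ and $x^2$ for $(x,x)$. The form is *isotropic* if $x^2=0$ for some $0\ne x\in M$. By Meyer's theorem this always holds for $l\ge5$.

Let $V$ be one half of the cone $\{x^2<0\}\subset M\otimes\mathbb R$, with closure $\overline V$ and boundary $\partial V$. Put $|x|=\sqrt{-x^2}$ on $\overline V$. For $x,y\in\overline V$ one has $-(x,y)\ge|x||y|$. Two non-zero vectors of $\overline V$ are orthogonal only if they are isotropic and proportional. The hyperbolic space is $L(S)=\{y\in V\mid y^2=-1\}$, and $O_+(S)$ is the group of automorphisms of $S$ preserving $V$. A subgroup of finite index in $O_+(S)$ acts irreducibly on $M\otimes\mathbb R$.

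A *system of simple roots* is a function $m:M\to\mathbb Z_+$ whose support $P$ has the following properties.

**(P1)** $P$ spans $M\otimes\mathbb R$, and $(\alpha,\beta)\le0$ for distinct $\alpha,\beta\in P$.

**(P2)** If $\alpha\in P$ and $\alpha^2>0$, then $m(\alpha)=1$ and $\alpha^2$ divides $2(\alpha,M)$.

**(P3)** There is $y_0\in V\cap M$ such that $\operatorname{ht}\alpha=-(\alpha,y_0)>0$ for all $\alpha\in P$.

Let $\mathfrak g$ be the Borcherds algebra (generalized Kac–Moody algebra) defined by the Gram matrix of $P$, each $\alpha$ being repeated $m(\alpha)$ times. It is graded by $M$, and $\operatorname{mult}\alpha$ is the dimension of its component of degree $\alpha\neq 0$.

Roots with $\alpha^2>0$ are *real*, and the other roots are *imaginary*. The Weyl group $W\subset O_+(S)$ is generated by the reflections in real simple roots. Its closed chamber is
$$\mathcal M=\{x\in\overline V\mid (x,\alpha)\le0\ \text{for all }\alpha\in P\}.$$
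Imaginary simple roots lie in $\mathcal M$. For $s\in\mathcal M$ and $w\in W$ one has $\operatorname{ht}ws\ge\operatorname{ht}s$.

Real roots are $W$-images of simple ones. They have multiplicity $1$, and their norms are at most $4|\det S|$ by (P2). Hence the directions of positive real roots accumulate only on $\partial V$. It follows that for every $y\in V$ there is $\delta>0$ such that
$$-(\alpha,y)\ge\delta\operatorname{ht}\alpha \tag{1.1}$$
for all $\alpha\in\overline V$ and all but finitely many positive real roots $\alpha$. Also $\|\alpha\|\le C\operatorname{ht}\alpha$ for all positive roots, where $\|\cdot\|$ is any norm.

Put $A=\{\gamma\in O_+(S)\mid m\circ\gamma=m\}$ and $\Gamma=W\rtimes A$. Following [N2], we say that $\mathfrak g$ has *restricted arithmetic type* if $\Gamma$ has finite index in $O_+(S)$. The algebras of the arithmetic hyperbolic type of [N1] are those with no imaginary simple roots for which $W$ itself has finite index.

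For $\gamma\in\Gamma$, consider the positive roots $\beta$ for which $\gamma^{-1}\beta$ is negative. Let $c(\gamma)$ be their sum, and let $\varepsilon(\gamma)=\pm1$ be the parity of their number. Then $\varepsilon$ is a character, and
$$\gamma*\lambda=\gamma\lambda+c(\gamma)$$
is an affine action of $\Gamma$ on $M\otimes\mathbb R$. We have $c(wa)=c(w)$ for $a\in A$, and $c$ is injective on $W$.

The *denominator identity* is
$$D=\prod_{\alpha>0}(1-e^\alpha)^{\operatorname{mult}\alpha}=\sum_{w\in W}\varepsilon(w)\,e^{c(w)}\,w(T). \tag{1.2}$$
Here $T$ is the alternating sum over finite sets of mutually orthogonal imaginary simple roots. In hyperbolic signature it equals
$$T=1-\sum_{\beta^2<0}m(\beta)e^\beta+\sum_u\bigl(g_u(e^u)-1\bigr),\qquad g_u(q)=\prod_{n\ge1}(1-q^n)^{m(nu)}, \tag{1.3}$$
where $u$ runs through the primitive vectors of $M\cap\partial V$.

We write $D=\sum a(\lambda)e^\lambda$ and $\Lambda=\{\lambda\mid a(\lambda)\ne0\}$. By (1.2),
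$$a(0)=1,\qquad a(\gamma*\lambda)=\varepsilon(\gamma)a(\lambda)\quad(\gamma\in\Gamma). \tag{1.4}$$
Elements of $\Lambda$ are sums of simple roots. Hence
$$(\lambda,y)\le0\quad\text{for }\lambda\in\Lambda,\ y\in\mathcal M. \tag{1.5}$$

A *lattice Weyl vector* is a vector $\rho\in M\otimes\mathbb Q$ with $(\rho,\alpha)=-\alpha^2/2$ for all $\alpha\in P$. Since $P$ is usually linearly dependent, such a vector need not exist, and we do not assume that it does.

## 2. Algebras of invariant growth

For $y\in L(S)$, the *exponent of growth* of $\mathfrak g$ is
$$\kappa(y)=\limsup_{R\to\infty}\frac1R\log\sum_{\alpha>0,\ -(\alpha,y)\le R}\operatorname{mult}\alpha. \tag{2.1}$$

**Definition 2.1.** The algebra $\mathfrak g$ has *invariant growth* if $\kappa(y)$ is equal to one number $\kappa>0$ on a subset of $L(S)$ of positive measure. It is *tame* if the following hold.

**(T1)** There is $B\ge0$ such that $\alpha^2\ge-B$ for all $\alpha\in P$.

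**(T2)** $\sum_\alpha m(\alpha)e^{-t\operatorname{ht}\alpha}<\infty$ for every $t>0$.

If $\log\operatorname{mult}\alpha=\kappa|\alpha|+o(\operatorname{ht}\alpha)$ on $M\cap\overline V$, then $\kappa(y)=\kappa$ for all $y$. Every algebra without imaginary simple roots is tame. The fake monster Lie algebra is tame, has restricted arithmetic type, and has invariant growth with $\kappa=2\sqrt2\,\pi$.

Let $U$ be the even unimodular lattice of signature $(1,1)$. Our main result is the following.

**Theorem 2.2.** *Let $S$ be isotropic, and let $\mathfrak g$ be a tame algebra of restricted arithmetic type which has invariant growth. Then:*

*(a) $\mathfrak g$ has a lattice Weyl vector $\rho$, and $\rho\in\partial V$.*

*(b) The function*
$$\Phi(z)=\sum_\lambda a(\lambda)\,e^{-2\pi i(\lambda+\rho,\,z)},\qquad z\in M\otimes\mathbb R+iV,$$
*is a holomorphic automorphic form of the singular weight $(l-2)/2$ for a subgroup of finite index in $O(S\oplus U)$. The number $\kappa^2/4\pi^2$ is rational.*

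*(c) $\mathfrak g$ has one of the two following types.*

* *The parabolic type: $\rho=\nu u$ with $\nu>0$ and $u$ primitive. Real simple roots exist, all imaginary simple roots are multiples of $u$, and $q^\nu g_u(q)$ is a modular form of weight $(l-2)/2$.*
* *The null type: $\rho=0$. All simple roots are isotropic, and every $g_u(q)$ is a modular form of weight $(l-2)/2$.*

*In both cases $\mathfrak g$ has infinitely many isotropic simple roots.*

By a form of weight $(l-2)/2$ we mean a holomorphic function whose square is a form of weight $l-2$ for a subgroup of finite index.

We prove the theorem in Sections 3 and 4. First we need three lemmas, in which $\mathfrak g$ is only assumed to be tame.

**Lemma 2.3.** *The series $D(y)=\sum a(\lambda)e^{(\lambda,y)}$ converges absolutely for all $y\in V$, even before like terms in (1.2) are collected. Hence it is holomorphic on $V+iM\otimes\mathbb R$.*

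*Proof.* Each $c(w)$ is a sum of distinct positive real roots. By (1.1), $(c(w),y)\le C-\delta\operatorname{ht}c(w)$. The $c(w)$ are distinct lattice points of the cone $\|x\|\le C\operatorname{ht}x$, so $\sum_we^{(c(w),y)}$ converges.

For $s$ in the support of $T$ we have $(ws,y)\le-\delta\operatorname{ht}ws\le-\delta\operatorname{ht}s$. So the absolute values of the terms of $w(T)$ at $y$ have sum at most $\prod_\alpha(1+e^{-\delta\operatorname{ht}\alpha})^{m(\alpha)}$. This bound is independent of $w$, and it is finite by (T2). ∎

**Lemma 2.4.** *The function $\kappa(y)$ is finite. If $\mathfrak g$ has invariant growth, then $D(\kappa y)=0$ for all $y\in L(S)$.*

*Proof.* The positive part of $\mathfrak g$ is generated by the simple root vectors. Hence
$$\sum_{\alpha>0}\operatorname{mult}\alpha\,e^{-t\operatorname{ht}\alpha}\le\sum_{j\ge1}\Bigl(\sum_\alpha m(\alpha)e^{-t\operatorname{ht}\alpha}\Bigr)^j,$$
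which is finite for large $t$. By (1.1), $\kappa(y)<\infty$.

Take $y$ with $\kappa(y)=\kappa$ which is orthogonal to no real root. Let $D_1(t)$ be the product of the finitely many factors $1-e^{t(\alpha,y)}$ of (1.2) with $(\alpha,y)>0$. It has no zeros for $t>0$. For $t>\kappa$,
$$-\log\frac{D(ty)}{D_1(t)}=\sum_{\alpha>0,\ (\alpha,y)<0}\ \sum_{j\ge1}\frac{\operatorname{mult}\alpha}{j}\,e^{jt(\alpha,y)}.$$
This Dirichlet series has non-negative coefficients and abscissa of convergence $\kappa$. By Landau's theorem it is singular at $t=\kappa$. Since $D(ty)$ is holomorphic there, $D(\kappa y)=0$.

Thus the real analytic function $y\mapsto D(\kappa y)$ vanishes on a subset of $L(S)$ of positive measure. It therefore vanishes identically. ∎

**Lemma 2.5.** *(i) Every non-isotropic simple root lies in $\Lambda$. Every isotropic simple root is proportional to a non-zero element of $\Lambda$. For $s\in\mathcal M$, the number $a(s)$ is the coefficient of $e^s$ in $T$.*

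*(ii) $(\lambda-\lambda')^2\ge-B$ for all $\lambda,\lambda'\in\Lambda$.*

*Proof.* (i) A real simple root $\alpha$ is $r_\alpha*0$, where $r_\alpha$ is its reflection, so it lies in $\Lambda$ by (1.4).

Suppose $s=w*s'$ with $s,s'\in\mathcal M$. Then
$$\operatorname{ht}s\ge\operatorname{ht}s'+\operatorname{ht}c(w),\qquad \operatorname{ht}s'\ge\operatorname{ht}s+\operatorname{ht}c(w^{-1}),$$
so $w=1$. This proves the last assertion. The assertions on imaginary simple roots now follow from (1.3).

(ii) We may assume $\lambda-\lambda'\in V$. Applying an element of $W$ by the action $*$, we may also assume that $\lambda$ is in the support of $T$. Then $\lambda\in\mathcal M$ and $|\lambda|^2\le B$. For $y\in\mathcal M\cap L(S)$, (1.5) gives
$$|\lambda-\lambda'|\le-(\lambda-\lambda',y)\le-(\lambda,y).$$
Take $y$ proportional to $\lambda+\epsilon y_0$, $\epsilon>0$. The right side is then at most $|\lambda+\epsilon y_0|$, which tends to $|\lambda|$ as $\epsilon\to0$. ∎

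## 3. The Weyl vector of an algebra of invariant growth

**Theorem 3.1.** *Let $S$ be isotropic, and let $\mathfrak g$ be tame and of restricted arithmetic type. Suppose that $D(\kappa y)=0$ for some $\kappa>0$ and all $y\in L(S)$. Then there is $\rho\in M\otimes\mathbb R$ such that $\Lambda+\rho\subset\partial V$.*

We expand $D$ by levels at a cusp, as in [FF], and apply Poisson summation to each level, as in [KP]. On the hyperboloid this gives an identity depending on a parameter $t>0$. The limit $t\to0$ splits it into separate identities, one for each member of a family of light cones. The limit $t\to\infty$, together with Lemma 2.5(ii), shows that only one cone occurs.

### Coordinates at a cusp

Choose a primitive $v\in M\cap\partial V$ of least height in its $W$-orbit. Then $v\in\mathcal M$. Choose an isotropic $v'\in M\otimes\mathbb Q$ with $(v,v')=-1$. Let $K$ be the orthogonal complement of $v,v'$ in $M\otimes\mathbb R$. It is Euclidean of dimension $d=l-2\ge1$. We write
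$$\lambda=nv+kv'+\mu,\qquad\mu\in K,\qquad\lambda^2=\mu^2-2nk,$$
and call $k=-(\lambda,v)$ the *level* of $\lambda$. Positive roots and elements of $\Lambda$ have non-negative integral levels. Let $\Lambda_k$ be the part of $\Lambda$ of level $k$. For a symmetric operator $X$ on $K$, put $X[x]=(Xx,x)$.

For $x\in K$ consider the isometry
$$E_x(\lambda)=\lambda+kx+\bigl((\mu,x)+kx^2/2\bigr)v.$$
Since $\Gamma$ has finite index in $O_+(S)$, the set
$$L=\{x\in K\mid E_x\in\Gamma,\ \varepsilon(E_x)=1\}$$
is a rational lattice of full rank in $K$. We identify $L$ with the group of these $E_x$. It is normal and of finite index in the stabilizer $\Gamma_v$ of $v$.

An element $\gamma\in\Gamma_v$ preserves levels, so it can change the sign only of roots of level $0$. Hence $c(\gamma)$ has level $0$. For $x\in L$ write
$$c(E_x)=Hx+\eta(x)v,\qquad Hx\in K.$$
The identity $c(E_{x+x'})=c(E_x)+E_xc(E_{x'})$ shows that $H$ is additive and that
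$$\eta(x+x')=\eta(x)+\eta(x')+(Hx',x).$$
Thus $H$ extends to a rational symmetric operator on $K$, and $\eta(x)=H[x]/2+(\rho_0,x)$ for some $\rho_0\in K$. Since $\operatorname{ht}c(E_x)\ge0$ for all $x\in L$, the operator $H$ is positive semidefinite.

Put $A_k=k+H$. For $\lambda$ of level $k$ with $A_k$ invertible, in particular for $k\ge1$, define
$$\omega(\lambda)=A_k^{-1}(\mu+\rho_0),\qquad b(\lambda)=n-A_k[\omega(\lambda)]/2.$$
The vector $\lambda$ is determined by $k$, $\omega$ and $b$. Direct substitution gives
$$\omega(E_x*\lambda)=\omega(\lambda)+x,\qquad b(E_x*\lambda)=b(\lambda)\qquad(x\in L). \tag{3.1}$$

**Lemma 3.2.** *There is a constant $C$ such that, for every $k\ge1$, the set $\Lambda_k/L$ is finite, $|b|\le Ck$ on $\Lambda_k$, and $\sum_{\Lambda_k/L}|a(\lambda)|\le C^k$.*

*Proof.* By (3.1) we can choose representatives with $\omega$ in a fixed bounded set. Then $\|\mu\|=O(k)$. Lemma 2.5(ii) with $\lambda'=0$ gives $2nk\le\mu^2+B$, so $n\le O(k)$. The inequality $\operatorname{ht}\lambda\ge0$ gives $n\ge-O(k)$. So the representatives satisfy $\|\lambda\|=O(k)$. This proves the first two assertions. The third follows from the absolute convergence of $D(y_0)$. ∎

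### The identity on the hyperboloid

We first find the part of $D$ of level $0$. If $c(w)$ has level $0$, then all roots in the sum $c(w)$ are orthogonal to $v$. Since $w$ is a product of reflections in these roots, it lies in the stabilizer $W_v$. Hence, by (1.2) and (1.3), the part of level $0$ is
$$g_v(e^v)\sum_{w\in W_v}\varepsilon(w)e^{c(w)}.$$
The same argument shows that the set $\Lambda^0=\{c(w)\mid w\in W_v\}$ equals $\Gamma_v*0$. So it is a finite union of $L$-orbits. For $\lambda=c(w)\in\Lambda^0$ we put $\varepsilon(\lambda)=\varepsilon(w)$.

For $t>0$ and $u\in K$, the vector
$$y=\Bigl(\frac{tu^2}2+\frac{\kappa^2}{2t}\Bigr)v+tv'+tu$$
lies in $V$ and has $y^2=-\kappa^2$. We multiply the equation $D(y)=0$ by $\exp\bigl(t(\rho_0,u)-tH[u]/2\bigr)$ and complete the squares. This gives
$$F(t,u)=-g_v(e^{-t})\,\Theta(t,u), \tag{3.2}$$
where
$$F(t,u)=\sum_{k\ge1}\sum_{\lambda\in\Lambda_k}a(\lambda)\exp\Bigl(-b(\lambda)t-\frac{k\kappa^2}{2t}-\frac t2A_k[u-\omega(\lambda)]\Bigr), \tag{3.3}$$
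$$\Theta(t,u)=\sum_{\lambda\in\Lambda^0}\varepsilon(\lambda)\exp\Bigl(-nt+t(\mu+\rho_0,u)-\frac t2H[u]\Bigr).$$
Note that $0<g_v(e^{-t})\le1$.

Both $F$ and $\Theta$ are $L$-periodic in $u$. For $\xi$ in $L^\vee=\{\xi\in K\mid(\xi,L)\subset2\pi\mathbb Z\}$, put
$$\widehat F(t,\xi)=\int_{K/L}F(t,u)e^{-i(\xi,u)}du,$$
and define $\widehat\Theta$ in the same way. By Lemma 2.3 we may unfold the integral and integrate termwise. The Gaussian integral gives
$$\widehat F(t,\xi)=\Bigl(\frac{2\pi}t\Bigr)^{d/2}\sum_{k\ge1}e^{-\mathcal E_k(\xi)/2t}\sum_bs_{k,b}(\xi)e^{-bt}, \tag{3.4}$$
where
$$\mathcal E_k(\xi)=k\kappa^2+A_k^{-1}[\xi],\qquad s_{k,b}(\xi)=(\det A_k)^{-1/2}\sum_{\lambda\in\Lambda_k/L,\ b(\lambda)=b}a(\lambda)e^{-i(\xi,\omega(\lambda))}.$$

If $H$ is invertible, the same computation applies to $\Theta$ and gives
$$t^{d/2}\,\widehat\Theta(t,\xi)=O\bigl(e^{-H^{-1}[\xi]/2t}\bigr)\qquad(t\to0). \tag{3.5}$$

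Suppose that $H$ is singular. Let $\lambda\in\Lambda^0$ and $x\in L\cap\ker H$. Then $E_{jx}*\lambda=\lambda+j(\mu+\rho_0,x)v$ for all $j\in\mathbb Z$. These vectors have non-negative heights, so $(\mu+\rho_0,x)=0$. Since $\ker H$ is rational, $\Theta$ is constant along $\ker H$. Therefore
$$\widehat\Theta(t,\xi)=0\quad\text{for }\xi\notin(\ker H)^\perp. \tag{3.6}$$

### The limit $t\to0$

**Lemma 3.3.** *Let each $f_j(t)$, $j\ge1$, be a finite linear combination of functions $e^{-bt}$, with $|f_j(t)|\le C^j$ for $0<t\le1$. Let $\mathcal E_j\ge\delta j$ with $\delta>0$. Suppose that*
$$\sum_jf_j(t)e^{-\mathcal E_j/2t}=O\bigl(e^{-\mathcal E/2t}\bigr)\qquad(t\to0).$$
*Then $\sum_{j:\ \mathcal E_j=\mathcal E'}f_j=0$ for every $\mathcal E'<\mathcal E$.*

*Proof.* Otherwise take the least $\mathcal E'<\mathcal E$ for which this sum is a non-zero function $f$. Being analytic at $0$, it satisfies $|f(t)|\ge t^N$ for some $N$ and all small $t$. The terms with $\mathcal E_j>\mathcal E'$ have sum $O(e^{-\mathcal E''/2t})$ with $\mathcal E''>\mathcal E'$. This is a contradiction. ∎

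By Lemma 3.2, this lemma applies to the series in (3.4).

**Lemma 3.4.** *The operator $H$ is a scalar $h\ge0$.*

*Proof.* We may assume $d\ge2$. Since $P$ spans $M\otimes\mathbb R$, Lemma 2.5(i) gives $k\ge1$ with $\Lambda_k\ne\emptyset$. Fix this $k$ and a value $b$ taken on $\Lambda_k$.

The function $s_{k,b}$ is a non-trivial linear combination of distinct characters of $L^\vee$, so it is not zero. The differences of the $\omega(\lambda)$ occurring in it are rational. Hence $|s_{k,b}|$ is periodic under a sublattice $L'\subset L^\vee$ of finite index. Choose a coset $X$ of $L'$ on which $s_{k,b}\ne0$.

Let $\xi\in X$ be large. If $H$ is singular, suppose also that $\xi\notin(\ker H)^\perp$. If $H$ is invertible, then $H^{-1}-A_k^{-1}$ is positive definite, so $H^{-1}[\xi]>\mathcal E_k(\xi)$. In either case (3.2), (3.5), (3.6) and Lemma 3.3 show that the $k$-th term of (3.4) is cancelled by other terms of (3.4). So there is an integer $k'\ge1$, $k'\ne k$, with $\mathcal E_{k'}(\xi)=\mathcal E_k(\xi)$.

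Since $A_k^{-1}-A_{k'}^{-1}=(k'-k)A_k^{-1}A_{k'}^{-1}$, this equality means
$$\kappa^2=\bigl(A_k^{-1}(k'+H)^{-1}\xi,\ \xi\bigr).$$
Thus $k'$ has the order of $\xi^2$. Put
$$\varphi(\xi)=\frac{A_k^{-1}[\xi]}{\kappa^2},\qquad\chi(\xi)=\frac{(A_k^{-1}H\xi,\xi)}{A_k^{-1}[\xi]}.$$
Substituting $(k'+H)^{-1}=1/k'-H/k'^2+O(k'^{-3})$, we get
$$k'=\varphi(\xi)-\chi(\xi)+O(1/\xi^2).$$
Therefore $\varphi(\xi)-\chi(\xi)\to0$ in $\mathbb R/\mathbb Z$ as $\xi\to\infty$ through the vectors considered.

Here $\varphi$ is a quadratic form, and $\chi$ is continuous away from $0$ and homogeneous of degree $0$. Let $\theta$ be a unit vector, taken outside $(\ker H)^\perp$ if $H$ is singular. Let $\xi_j\in X$ tend to infinity in the direction $\theta$. Then $\chi(\xi_j+\zeta)\to\chi(\theta)$ for every fixed $\zeta\in L'$.

Taking second differences at $\xi_j$, we find
$$\varphi(\zeta+\zeta')-\varphi(\zeta)-\varphi(\zeta')\in\mathbb Z\qquad(\zeta,\zeta'\in L').$$
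So the class of $\varphi(\xi+\zeta)-\varphi(\xi)$ modulo $\mathbb Z$ does not depend on $\xi\in X$. It tends to $0$ along $\xi_j$, hence it is $0$. Thus $\varphi$ is constant modulo $\mathbb Z$ on $X$, and $\chi(\theta)$ is congruent to this constant.

The admissible $\theta$ are dense in the unit sphere, which is connected. So $\chi$ is constant, and $H$ is a scalar. ∎

Now put
$$p_b=bv-hv'-\rho_0,\qquad N(\omega)=\tfrac12\omega^2v+v'+\omega\in\partial V.$$
For $k+h>0$, the definitions of $\omega$ and $b$ become
$$\lambda=p_{b(\lambda)}+(k+h)\,N(\omega(\lambda)). \tag{3.7}$$
Let $\Lambda(b)$ be the set of $\lambda\in\Lambda$ of level at least $1$ with $b(\lambda)=b$. It lies on the light cone $p_b+\partial V$. Let $F_b$ be the part of the sum (3.3) taken over $\Lambda(b)$. Define
$$\Theta_0=1\ \text{ if }h=0,\qquad\Theta_0(t,u)=\sum_{\lambda\in\Lambda^0}\varepsilon(\lambda)\,e^{-th(u-\omega(\lambda))^2/2}\ \text{ if }h>0.$$

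**Lemma 3.5.** *For every $b$ there is a function $G_b(t)$ such that $F_b(t,u)=G_b(t)\,\Theta_0(t,u)$ for all $t>0$ and $u\in K$.*

*Proof.* Let $h=0$. By (3.2) and (3.6), $\widehat F(t,\xi)=0$ for $\xi\ne0$. Apply Lemma 3.3 and the linear independence of the functions $e^{-bt}$. They show that the terms of (3.4) with given $b$ and given $\mathcal E_k(\xi)$ have sum zero. Hence $\widehat F_b(t,\xi)=0$ for $\xi\ne0$ and all $t$.

Let $h>0$. The fixed set of $L$ for the action $*$ is the line $\{p_b\mid b\in\mathbb R\}$. The group $\Gamma_v$ normalizes $L$, so it preserves this line. It acts on the line by translations, since its linear part fixes $v$. As $\Gamma_v/L$ is finite, $\Gamma_v$ fixes every $p_b$.

The number $b(\lambda)$ is characterized by $(\lambda-p_b)^2=0$. It is therefore constant on $\Lambda^0=\Gamma_v*0$. So (3.2) has the form $F=G(t)\Theta_0$, and
$$\widehat\Theta_0(t,\xi)=t^{-d/2}\,s_0(\xi)\,e^{-\xi^2/2ht},$$
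where $s_0$ does not depend on $t$ and is not identically zero. Choose $\xi_0$ with $s_0(\xi_0)\ne0$. Then for all $\xi$,
$$\widehat F(t,\xi)\,s_0(\xi_0)\,e^{-\xi_0^2/2ht}-\widehat F(t,\xi_0)\,s_0(\xi)\,e^{-\xi^2/2ht}=0.$$
Substitute (3.4) and argue as in the case $h=0$. The same identity then holds with $F_b$ in place of $F$. This proves the lemma with $G_b(t)=\widehat F_b(t,\xi_0)/\widehat\Theta_0(t,\xi_0)$. ∎

### The limit $t\to\infty$

**Lemma 3.6.** *If $\Lambda(b)\ne\emptyset$, then every open ball in $K$ contains points $\omega(\lambda)$ with $\lambda\in\Lambda(b)$ of arbitrarily large level.*

*Proof.* By Lemma 3.2, the points $\omega(\lambda)$ of bounded level form a finite union of cosets of $L$. So if the lemma fails, there is a ball $\mathcal B$ at positive distance from $\omega(\Lambda(b))$.

For $\lambda\in\Lambda(b)$ of level $k$, put
$$Q_\lambda(u)=(k+h)(u-\omega(\lambda))^2/2.$$
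These polynomials are distinct. On $\mathcal B$ we have $Q_\lambda\ge\delta k$ for some $\delta>0$. For each $R$, only finitely many of them take a value at most $R$ on $\mathcal B$. After shrinking $\mathcal B$, we may therefore assume that one of them, $Q_{\lambda_1}$, is strictly smaller than all the others on $\mathcal B$.

The series (3.3) converges absolutely at $t=1$. Together with $k\le Q_\lambda/\delta$, this shows that $\sum_{\Lambda(b)}|a(\lambda)|e^{-tQ_\lambda(u)}$ converges for $u\in\mathcal B$ and large $t$. By dominated convergence,
$$F_b(t,u)\sim a(\lambda_1)\,e^{-bt-tQ_{\lambda_1}(u)}\qquad(t\to\infty,\ u\in\mathcal B).$$
Shrinking $\mathcal B$ again, we get in the same way $\Theta_0(t,u)\sim\pm e^{-tQ^0(u)}$, where $Q^0$ is a polynomial with quadratic part $hu^2/2$.

By Lemma 3.5, $F_b/\Theta_0$ does not depend on $u$. Hence $Q_{\lambda_1}-Q^0$ is constant on $\mathcal B$. This is impossible, because its quadratic part is $k_1u^2/2$, where $k_1\ge1$ is the level of $\lambda_1$. ∎

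*Proof of Theorem 3.1.* Suppose that $\Lambda(b)$ and $\Lambda(b')$ are non-empty and $b<b'$. Fix $\lambda\in\Lambda(b)$ with coordinates $k,\omega$. Let $\lambda'\in\Lambda(b')$ have coordinates $k',\omega'$. We have $(N(\omega),N(\omega'))=-(\omega-\omega')^2/2$ and $(N(\omega),v)=-1$. So (3.7) gives
$$(\lambda'-\lambda)^2=(k+h)(k'+h)(\omega-\omega')^2-2(b'-b)(k'-k).$$
By Lemma 3.6, we can let $k'\to\infty$ while keeping $(k+h)(\omega-\omega')^2<b'-b$. Then $(\lambda'-\lambda)^2\to-\infty$, which contradicts Lemma 2.5(ii).

Thus exactly one value $b$ occurs. Put $p=p_b$. We have proved
$$\Lambda\subset(p+\partial V)\cup v^\perp. \tag{3.8}$$

We claim that $\gamma*p=p$ for all $\gamma\in\Gamma$. Apply $\gamma$ to (3.8). It follows that each $\lambda\in\Lambda(b)$ either lies on the affine hyperplane $\gamma*v^\perp$ or satisfies
$$(\lambda-\gamma*p)^2-(\lambda-p)^2=0.$$
If $\gamma*p\ne p$, this equation also defines an affine hyperplane. Divide $\lambda$ by its level and use Lemma 3.6 and (3.7). We find that all vectors $N(\omega)$, $\omega\in K$, lie in the union of two linear hyperplanes. This is impossible, since a non-zero linear form of $N(\omega)$ is a non-zero polynomial in $\omega$. The claim follows.

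Put $\rho=-p$. Then $\Lambda+\rho$ is invariant under the linear action of $\Gamma$, and so is its subset $Y=(\Lambda+\rho)\setminus\partial V$. By (3.8), $(x,v)=(\rho,v)$ for all $x\in Y$. Hence every $x\in Y$ is orthogonal to all vectors $\gamma v-\gamma'v$ with $\gamma,\gamma'\in\Gamma$. These vectors span a non-zero $\Gamma$-invariant subspace, so they span $M\otimes\mathbb R$. Thus $x=0$, which lies in $\partial V$. So $Y$ is empty. ∎

## 4. The automorphic form of an algebra of invariant growth

We use the following result. It was conjectured by Margulis and had been proved in many cases by Oh.

**Theorem 4.1** (Y. Benoist and S. Miquel [BM]). *Let $G$ be a simple real algebraic Lie group of real rank at least $2$. Let $\Delta\subset G$ be a discrete Zariski dense subgroup which contains a lattice of the unipotent radical of a proper parabolic subgroup. Then the image of $\Delta$ in the adjoint group is commensurable with the group of integral points of a $\mathbb Q$-form of that group.*

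*Proof of Theorem 2.2.* (a) By Lemma 2.4 and Theorem 3.1, $\Lambda+\rho\subset\partial V$ for some $\rho$. Since $0\in\Lambda$, we have $\rho\in\partial V$. Hence $(\rho,\lambda)=-\lambda^2/2$ on $\Lambda$. By Lemma 2.5(i), the same equality holds on $P$. Since $P$ spans, $\rho$ is rational.

(b) Put $\Omega=M\otimes\mathbb R+iV$ and $r=\kappa^2/4\pi^2$. We first obtain one functional equation. This step is the argument used by Borcherds for the fake monster Lie algebra [B3], [B4].

All frequencies $\lambda+\rho$ of $\Phi$ are isotropic, so $\Phi$ satisfies the wave equation of the form $S$. The function $z^2$ has no zeros on $\Omega$, and the inversion $\sigma(z)=rz/z^2$ preserves $\Omega$. The Kelvin transform
$$\Phi^\sigma(z)=(z^2/r)^{-(l-2)/2}\,\Phi(\sigma z)$$
also satisfies the wave equation. Here we take the branch of the power which is positive on $iV$.

By Lemma 2.4, $\Phi$ vanishes on the hypersurface $\{z\in iV\mid z^2=r\}$. This hypersurface is non-characteristic. The inversion fixes it pointwise and reverses its normal. So $\Phi+\Phi^\sigma$ has zero Cauchy data on it. By uniqueness in the Cauchy–Kovalevskaya theorem,
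$$\Phi^\sigma=-\Phi. \tag{4.1}$$

Let $\widetilde M=M\oplus\mathbb Ze\oplus\mathbb Zf$, where $e^2=f^2=0$ and $(e,f)=-1$. Put $Z(z)=z+\frac12z^2e+f$. The non-zero multiples of the vectors $Z(z)$, $z\in\Omega$, form a connected component $\Omega^\bullet$ of the set $\{Z^2=0,\ (Z,\overline Z)<0\}$. Define a holomorphic function on $\Omega^\bullet$ by
$$\Psi(\zeta Z(z))=\zeta^{-(l-2)}\,\Phi(z)^2,\qquad\zeta\in\mathbb C^*.$$

The inversion $\sigma$ is induced by the isometry which fixes $M$ and sends
$$e\mapsto(2/r)f,\qquad f\mapsto(r/2)e.$$
The translation $z\mapsto z+x$ is induced by $t_x=\exp N_x$, where
$$N_xe=0,\qquad N_xf=x,\qquad N_xz=(z,x)e\quad(z\in M).$$
By (4.1), $\Psi$ is invariant under $\sigma$. It is also invariant under $t_x$ for $x$ in the rational lattice $M_1$ dual to $M+\mathbb Z\rho$.

Let $\Delta\subset G=SO(\widetilde M\otimes\mathbb R)$ be generated by all $t_x$ and $\sigma t_x\sigma$ with $x\in M_1$. It contains lattices in the unipotent radicals of two opposite parabolic subgroups. Hence it is Zariski dense.

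The stabilizer of $\Psi$ in $G$ is closed and contains $\Delta$. So its Lie algebra is an ideal of the simple Lie algebra $\mathfrak{so}(l,2)$. It is not the whole algebra, because the identity component of $G$ is transitive on $\Omega$, while $\Phi$ has zeros and is not identically zero. So the stabilizer is discrete, and $\Delta$ is discrete. By Theorem 4.1, $\Delta$ is arithmetic for some $\mathbb Q$-form of the adjoint group.

We now identify this $\mathbb Q$-form. Adjoint traces are rational on a subgroup of finite index in $\Delta$. So for $x,x'$ in a sublattice of finite index in $M_1$, the polynomial
$$(i,j)\mapsto\operatorname{tr}\operatorname{Ad}\bigl(t_x^{\,i}\,\sigma t_{x'}^{\,j}\sigma\bigr)$$
takes rational values on $\mathbb Z^2$. Hence it has rational coefficients. Its coefficient of $ij$ is the Killing product
$$l\operatorname{tr}(N_x\sigma N_{x'}\sigma)=4l\,(x,x')/r.$$
Thus $r\in\mathbb Q$, and $\Delta\subset SO(\widetilde M\otimes\mathbb Q)$.

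Two $\mathbb Q$-structures with a common Zariski dense set of rational points coincide. Therefore $\Delta$ is commensurable with $O(\widetilde M)=O(S\oplus U)$. This proves (b).

(c) If $\rho=0$, then $\alpha^2=0$ on $P$ by (a), and $\mathcal M=\overline V$.

Let $\rho=\nu u\ne0$. Then $u\in\mathcal M$. An imaginary simple root $\alpha$ lies in $\overline V$ and satisfies $\alpha^2+2(\rho,\alpha)=0$. Both terms are non-positive, so both vanish, and $\alpha$ is a multiple of $u$. Since $P$ spans, real simple roots exist.

Now take this $u$ in the parabolic case, and any primitive $u\in M\cap\partial V$, with $\nu=0$, in the null case. Restrict $\Phi$ to the one-dimensional boundary component defined by the rational isotropic plane spanned by $e$ and $u$. This is the Siegel operator. It gives an elliptic modular form of the same weight, whose expansion consists of the terms of $\Phi$ with $\lambda+\rho\in\mathbb Qu$. By Lemma 2.5(i), this form is $q^\nu g_u(q)$.

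If only finitely many $m(nu)$ were non-zero, this form would be bounded on the upper half-plane. Its invariant norm would then tend to $0$ as $\operatorname{Im}\tau\to0$. Every orbit of a subgroup of finite index in $SL_2(\mathbb Z)$ contains points with arbitrarily small imaginary part, so the form would vanish. But its leading coefficient is $1$. ∎

In the parabolic case the group $A$ fixes $\rho$, so $S$ is reflective of elliptic or parabolic type in the sense of [N2]. By [N2, §1.1], there are only finitely many such forms up to scaling. Thus *only finitely many lattices, up to scaling, carry an algebra as in Theorem 2.2 which has a real root.*

## 5. The case of ordinary Kac–Moody algebras

**Theorem 5.1.** *Let $S$ be isotropic, and let $\mathfrak g$ be a tame algebra of restricted arithmetic type. Suppose that*

*(a) $\mathfrak g$ has only finitely many imaginary simple roots, or*

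*(b) $W$ has finite index in $O(S)$.*

*Then for every $\kappa>0$, the set $\{y\in L(S)\mid\kappa(y)=\kappa\}$ has measure zero.*

*Proof.* Case (a) follows from Theorem 2.2(c).

In case (b) the chamber has finite volume. So there are finitely many real simple roots $\alpha$, and the cone defined by the inequalities $(x,\alpha)\le0$ is contained in $\overline V$. A lattice Weyl vector satisfies all these inequalities strictly. It therefore lies in $V$, which contradicts Theorem 2.2(a). ∎

Case (a) contains the Kac–Moody algebra, of finite or infinite rank, defined by the full reflection group of any isotropic hyperbolic lattice of rank at least $3$ which has a root. Case (b) shows that adding a tame set of imaginary simple roots to an algebra such as $E_{10}$ never produces invariant growth.

For the algebras of [N1] we can exclude every function of the norm.

**Theorem 5.2.** *Let $\mathfrak g$ be a Kac–Moody algebra of the arithmetic hyperbolic type whose form $S$ is isotropic. Then there is no function $f$ such that*
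$$\log\operatorname{mult}\alpha=f(\alpha^2)+o(\operatorname{ht}\alpha) \tag{5.1}$$
*for the positive imaginary roots $\alpha\in M$.*

*Proof.* Let $\pi:Q\to M$ be the projection of the root lattice, and let $\operatorname{mult}_Q$ denote the usual multiplicities. Put
$$\kappa_0=\sup\frac{\log\operatorname{mult}_Q\beta}{|\pi\beta|},$$
where $\beta$ runs through the positive roots with $\beta^2<0$.

The number of positive roots $\beta$ with $-(\pi\beta,y)\le R$ is bounded by a polynomial in $R$. Real and isotropic roots have bounded multiplicities. For $y\in L(S)$ and $\beta^2<0$ we have $|\pi\beta|\le-(\pi\beta,y)$. Hence $\kappa(y)\le\kappa_0$. Algebras of indefinite type have exponential growth [K], so $\kappa_0>0$.

Suppose that (5.1) holds. Take a positive root $\beta$ with $\beta^2<0$ and $\operatorname{mult}_Q\beta=s\ge2$, and put $x=\pi\beta$. The space $\mathfrak g_\beta$ generates a free Lie algebra [K, Corollary 11.12]. Therefore
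$$\log\operatorname{mult}(jx)\ge j\log s-o(j).$$

Let $\phi$ be a rational isometry of $S$ preserving $V$. By the definition of the arithmetic type, $j\phi(x)$ is an imaginary root for all sufficiently divisible $j$. It has the same norm as $jx$, so (5.1) gives the same lower bound for its multiplicity. Hence
$$\kappa(y)\ge\frac{\log s}{-(\phi(x),y)}.$$
Rational isometries are dense among real ones, so $\phi(x)$ can be taken arbitrarily close to $|x|\,y$. Thus $\kappa(y)\ge\log s/|x|$.

It follows that $\kappa(y)=\kappa_0$ for all $y$. This contradicts Theorem 5.1. ∎

For a matrix of hyperbolic type in the sense of [K], one has $Q=M$. So Theorem 5.2 concerns the usual multiplicities of every symmetrizable hyperbolic algebra with an affine subdiagram. These include $E_{10}$ and the Feingold–Frenkel algebra.

Tameness cannot be omitted from Theorem 2.2. The Lie algebra of physical states of $II_{9,1}$ is a Borcherds algebra with multiplicities $p_9(1-\alpha^2/2)-p_9(-\alpha^2/2)$ (see [BGGN]). It has invariant growth, but its real simple roots are those of $E_{10}$, whose Weyl vector has negative norm.

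Two questions are not settled here. The proof of Theorem 3.1 needs a cusp, so it does not cover anisotropic forms, which occur only for $l=3,4$. We also do not know whether the form $\Phi$ of Theorem 2.2 must be a Borcherds product, that is, whether invariant growth always implies an exact modular formula for the multiplicities.
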